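\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{framework}[thm]{Framework}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}_p}
\newcommand{\F}{\mathcal{F}_p}
\newcommand{\core}{\mathcal{C}}
\newcommand{\G}[1]{\Gamma_p\langle #1\rangle}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Besov-type characterizations of Sobolev functions\\ in fractals without partitions of unity}
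\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shimizu's Bourgain--Brezis--Mironescu type characterization of $p$-energy measures under volume doubling, a Poincar\'e inequality and a capacity upper bound. The approximating functions for the lower bound are built level by level from capacitary cutoff functions, and their energy is estimated by truncation and the triangle inequality. We also show that the tail condition on long-range mollifiers, printed in one variable in the original statement, is needed in both.
\end{abstract}

\section{Introduction}

Let $1<p<\infty$. Bourgain, Brezis and Mironescu \cite{BBM} discovered that the Sobolev energy is a limit of nonlocal energies: if $\Omega\subset\mathbb{R}^n$ is a smooth bounded domain and $u\in W^{1,p}(\Omega)$, then
\[
\lim_{\theta\uparrow1}(1-\theta)\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+p\theta}}\,dx\,dy=c_{p,n}\int_\Omega|\nabla u|^p\,dx .
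\]
On doubling metric measure spaces with a Poincar\'e inequality, this identity becomes a two-sided estimate. That was proved in \cite{Mun,DS} for fractional kernels, and by Lahti, Pinamonti and Zhou \cite{LPZ} for general mollifiers and extension domains. On fractals such as the Sierpi\'nski carpet \cite{MS}, the scale $r^p$ is replaced by another function $\Psi(r)$, and Lipschitz functions can no longer serve as cutoffs. Shimizu \cite[Theorem 1.12]{Shi} established the two-sided estimate in this generality.

Our purpose is to give a simpler proof of Shimizu's theorem. The main task is the lower bound, for which $u$ must be approximated by functions whose energy is controlled by differences of averages of $u$. In \cite{LPZ,Shi} these functions are discrete convolutions. On a fractal, the required partition of unity is made by dividing cutoff functions by their sum. The proof in \cite{Shi} accordingly passes through an energy estimate for quotients, a class of good covers, a controlled partition of unity and an $L^p$ approximation lemma \cite[Proposition 2.3 and Lemmas 3.7, 3.10, 3.11]{Shi}; see also \cite[Lemma 2.5]{Mur}. The related recent arguments in \cite{EB,Yan,BPY} use partitions of unity as well.

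We replace these four steps by one formula. Given $u\ge0$, an $r$-net $N$ and cutoff functions $\varphi_z$ for the balls $B(z,r)$, we set
\begin{equation}\label{e:intro}
v_r=\int_0^\infty\Bigl(1\wedge\sum_{z\in N:\ u_{B(z,r)}>t}\varphi_z\Bigr)\,dt .
\end{equation}
On each ball of the net, the integrand is a constant function unless $t$ lies between two neighbouring averages of $u$. The energy estimate for $v_r$ is therefore just the triangle inequality. The rest of the proof also becomes shorter. The upper bound lets us assume that $u$ is continuous with compact support, so all sums are finite and $v_r\to u$ uniformly. The upper bound itself comes, for both classes of mollifiers in \cite{Shi}, from a single covering estimate, with no separate treatment of a boundary layer.

Several ingredients are borrowed. The scheme of approximation followed by weak compactness is that of \cite{LPZ,Shi}. The covering estimate is the one in \cite[Proposition 3.5]{Shi}, and the use of Fubini's theorem on the mollifiers comes from \cite{LPZ}. Formula \eqref{e:intro} is a layer-cake formula, of the kind that defines the Choquet integral \cite{Cho}; we have not seen it used for the present purpose. The proof assumes only textbook facts about doubling measures and weak convergence.

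\subsection{Framework}

The following hypotheses, all contained in \cite[Framework 1.2]{Shi}, are in force throughout.

\begin{framework}
$(X,d)$ is a complete, separable, locally compact metric space with at least two points, $m$ is a Radon measure of full support, and $p\in(1,\infty)$. To each $u$ in a linear subspace $\F\subset L^p(X,m)$ is attached a finite Borel measure $\G{u}$, with total mass $\E(u)$, such that:
\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item\label{F1} $[u]_E\coloneqq\G{u}(E)^{1/p}$ is a seminorm on $\F$ for each Borel set $E$.
\item\label{F2} $\F$ is a reflexive Banach space under the norm $\|u\|_{L^p}+[u]_X$.
\item\label{F3} $\core\coloneqq\F\cap C_c(X)$ is dense in $\F$ and uniformly dense in $C_c(X)$.
\item\label{F4} If $u\in\F$ and $T\colon\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz with $T(0)=0$, then $T(u)\in\F$ and $[T(u)]_X\le[u]_X$.
\item\label{F5} If $u,v\in\core$ and $u-v$ is constant on an open set $U$, then $\G{u}|_U=\G{v}|_U$.
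\end{enumerate}
\end{framework}

Let $\Psi$ be an increasing homeomorphism of $(0,\infty)$ with $\Psi(2r)\le C_\Psi\Psi(r)$ for all $r>0$. This includes the scale functions of \cite{Shi}. We write $B(x,r)$ for open balls and $u_B=\fint_Bu\,dm$ for averages.

\begin{defn}
\emph{Volume doubling} and the \emph{Poincar\'e inequality} mean that there are $c_{\mathrm D},C_{\mathrm P},A\ge1$ such that, for all $x\in X$, $r>0$ and $u\in\F$,
\begin{gather}
m(B(x,2r))\le c_{\mathrm D}\,m(B(x,r)),\tag{VD}\label{VD}\\
\int_{B(x,r)}|u-u_{B(x,r)}|^p\,dm\le C_{\mathrm P}\Psi(r)\,\G{u}(B(x,Ar)).\tag{PI}\label{PI}
\end{gather}
The \emph{capacity upper bound} means that there are $C_{\mathrm{cap}},A_1,A_2>1$ such that, for all $x\in X$ and $0<r<\diam(X)/A_2$,
\begin{equation}
\inf_g\E(g)\le C_{\mathrm{cap}}\frac{m(B(x,r))}{\Psi(r)},\tag{Cap}\label{Cap}
\end{equation}
where $g\in\F$ is equal to $1$ a.e.\ on $B(x,r)$ and to $0$ a.e.\ outside $B(x,A_1r)$.
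\end{defn}

\begin{defn}\label{d:ext}
Let $\Omega\subset X$ be open. Suppose that, on each relatively compact open subset $U$ of $\Omega$, a function $u$ agrees a.e.\ with some $u^\#\in\F$. Then $\G{u}$ denotes the measure on $\Omega$ that agrees with $\G{u^\#}$ on each such $U$ (see Remark \ref{r:local}). The space $\F(\Omega)$ consists of all such $u\in L^p(\Omega,m)$ with $\G{u}(\Omega)<\infty$. The set $\Omega$ has \emph{property} (E) if every $u\in\F(\Omega)$ agrees a.e.\ on $\Omega$ with some $F\in\F$ satisfying $\G{F}(\partial\Omega)=0$.
\end{defn}

\subsection{Main results}

Let $\{\rho_\eps\}_{\eps>0}$ be nonnegative measurable functions on $X\times X$, and put
\[
k_r(x,y)\coloneqq\frac{\one_{B(y,r)}(x)}{m(B(y,r))},\qquad
q_\eps(x,y)\coloneqq\frac{\rho_\eps(x,y)}{\Psi(d(x,y))}\quad(x\ne y),\qquad q_\eps(x,x)\coloneqq0 .
\]
We consider the Besov-type and Korevaar--Schoen functionals
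\begin{align*}
I_\eps(u,\Omega)&\coloneqq\int_\Omega\int_\Omega|u(x)-u(y)|^p\,q_\eps(x,y)\,m(dx)\,m(dy),\\
K_r(u,\Omega)&\coloneqq\frac1{\Psi(r)}\int_\Omega\int_\Omega|u(x)-u(y)|^p\,k_r(x,y)\,m(dx)\,m(dy).
\end{align*}

\begin{assum}\label{a:kernel}
There is $C_\rho>0$ for which (L) and (U) hold.
\begin{enumerate}
\item[(L)] For each $\eps$, one of the two inequalities
\begin{equation}\label{e:L}
q_\eps(x,y)\ge\frac{k_\eps(x,y)}{C_\rho\Psi(\eps)},\qquad\qquad
q_\eps(x,y)\ge\frac{\nu_\eps((d(x,y),\infty))}{m(B(y,d(x,y)))}
\end{equation}
holds for all $x,y$ with $0<d(x,y)<1$. Here the $\nu_\eps$ are Radon measures on $[0,\infty)$ with $\liminf_{\eps\downarrow0}\int_{(0,\delta]}\Psi\,d\nu_\eps\ge C_\rho^{-1}$ for every $\delta>0$.
\item[(U)] There are $d_j(\eps)\ge0$ with $\sum_{j\ge1}d_j(\eps)\le C_\rho$ such that
\begin{equation}\label{e:U}
\rho_\eps(x,y)\le\sum_{j\ge1}d_j(\eps)\frac{\one_{B(y,r_j)\setminus B(y,r_j/2)}(x)}{m(B(y,r_j))}
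\end{equation}
in one of the following two senses.

\emph{Short range:} $r_j=2^{1-j}\eps$, and \eqref{e:U} holds for all $x\neq y$.

\emph{Long range:} $r_j=2^{1-j}$, \eqref{e:U} holds for $0<d(x,y)<1$, and, as $\eps\downarrow0$,
\begin{align}
\tau_\eps(\delta)&\coloneqq\esssup_{y\in X}\int_{X\setminus B(y,\delta)}q_\eps(x,y)\,m(dx)\to0\quad\text{for every }\delta>0,\label{e:tail}\\
\tau_\eps^*&\coloneqq\esssup_{x\in X}\int_{X\setminus B(x,1)}q_\eps(x,y)\,m(dy)\to0 .\label{e:tail*}
\end{align}
\end{enumerate}
\end{assum}

\begin{rmk}
The short- and long-range cases correspond to \cite[Assumptions 1.10 and 1.9]{Shi}, respectively. Condition \eqref{e:tail*} is not printed there. However, the proof in \cite{Shi} invokes the tail estimate of \cite{LPZ}, which assumes decay in both variables, and \emph{the theorem is false if \eqref{e:tail*} is omitted}; see Appendix \ref{s:ex}. The condition follows from \eqref{e:tail} whenever $\rho_\eps(x,y)\le C\rho_\eps(y,x)$, as is the case for the fractional kernels. The appendix also shows that the choice between the inequalities in \eqref{e:L} cannot depend on $(x,y)$.
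\end{rmk}

\begin{thm}[{cf.\ \cite[Theorem 1.12]{Shi}}]\label{t:main}
Suppose that \eqref{VD}, \eqref{PI}, \eqref{Cap} and Assumption \ref{a:kernel} hold. There is $C\ge1$ such that, for every open set $\Omega$ with property \textup{(E)} and every $u\in\F(\Omega)$,
\begin{equation}\label{e:main}
C^{-1}\G{u}(\Omega)\le\liminf_{\eps\downarrow0}I_\eps(u,\Omega)\le\limsup_{\eps\downarrow0}I_\eps(u,\Omega)\le C\,\G{u}(\Omega).
\end{equation}
In the short-range case, every $u\in\F$ also satisfies
\begin{equation}\label{e:WM}
\sup_{\eps>0}I_\eps(u,X)\le C\liminf_{\eps\downarrow0}I_\eps(u,X).
\end{equation}
If \eqref{e:tail*} is omitted, the lower bound in \eqref{e:main} still holds, and the upper bound holds for the part of the integral where $d(x,y)<1$.
\end{thm}

Section \ref{s:pre} contains two preliminary lemmas, and Section \ref{s:BBM} proves the theorem. The examples in Appendix \ref{s:ex} play no part in the proof.

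\begin{notation}
From now on we assume \eqref{VD}, \eqref{PI}, \eqref{Cap} and Assumption \ref{a:kernel}. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$, $C_\Psi$ and the constants in these conditions. For $E\subset X$, we set $E(s)\coloneqq\{x\in X: d(x,E)<s\}$.
\end{notation}

\section{Preliminary results}\label{s:pre}

We use the standard consequences of \eqref{VD}; see \cite{HKST}. Closed bounded sets are compact. Balls with radii comparable to $r$ and centres within a fixed multiple of $r$ of each other have comparable measures. If $N$ is an \emph{$r$-net}, that is, a maximal $r$-separated set, then the balls $B(z,r)$, $z\in N$, cover $X$, and
\begin{equation}\label{e:overlap}
\#\bigl(N\cap B(x,\lambda r)\bigr)\le C(c_{\mathrm D},\lambda)\qquad(x\in X,\ \lambda\ge1).
\end{equation}

\begin{lem}\label{l:weak}
Let $v_n,v\in\F$ satisfy $v_n\to v$ in $L^p$ and $\sup_n\E(v_n)<\infty$. Then $v$ lies in the norm closure of every convex subset of $\F$ containing all the $v_n$. Moreover, $[v]_E\le\liminf_n[v_n]_E$ for every Borel set $E$.
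\end{lem}

\begin{proof}
By reflexivity, every subsequence has a further subsequence converging weakly in $\F$, and its limit must be $v$. So $v_n\to v$ weakly. Closed convex sets are weakly closed, and continuous seminorms are weakly lower semicontinuous.
\end{proof}

Since \ref{F5} concerns continuous functions only, we need continuous cutoffs, as in \cite[Lemma 2.4]{Shi}. Put $\kappa\coloneqq3A_1$.

\begin{lem}\label{l:cut}
For $z\in X$ and $0<r<\diam(X)/(2A_2)$, there is $\varphi\in\core$ with
\[
\one_{B(z,r)}\le\varphi\le\one_{B(z,\kappa r)}\qquad\text{and}\qquad\E(\varphi)\lesssim m(B(z,r))/\Psi(r).
\]
\end{lem}

\begin{proof}
For $0<a<b$, there is $\eta\in\core$ with $\one_{B(z,a)}\le\eta\le\one_{B(z,b)}$. Indeed, approximate a Urysohn function uniformly within $1/3$ by $h\in\core$, and take $\eta=1\wedge(3h-1)^+$. Choose such functions $\eta_0$ for $(a,b)=(r,2r)$ and $\eta_1$ for $(a,b)=(2A_1r,\kappa r)$.

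By \eqref{Cap} at radius $2r$ and truncation, there is $g\in\F$ with $\eta_0\le g\le\eta_1$ a.e.\ and $\E(g)\lesssim m(B(z,r))/\Psi(r)$. Take $g_n\in\core$ converging to $g$ in $\F$, and let
\[
h_n\coloneqq\eta_0+(g_n-\eta_0)^+-(g_n-\eta_1)^+=(g_n\vee\eta_0)\wedge\eta_1 .
\]
The $h_n$ have bounded energy by \ref{F4}, and $|h_n-g|\le|g_n-g|$ a.e. By Lemma \ref{l:weak}, $g$ lies in the closure of the convex set $\{\varphi\in\core:\eta_0\le\varphi\le\eta_1\}$. Any element of this set close enough to $g$ has the required properties.
\end{proof}

\section{BBM type characterizations}\label{s:BBM}

Throughout this section, $\Omega\subset X$ is an arbitrary open set. Each bound is proved first for $K_r$ and then transferred to $I_\eps$.

\subsection{Upper bound of Theorem \ref{t:main}}

\begin{prop}\label{p:up}
For $u\in\F$ and $r>0$, we have $K_r(u,\Omega)\lesssim\G{u}(\Omega(3Ar))$.
\end{prop}

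\begin{proof}
Let $N$ be an $r$-net. If $y\in\Omega$ and $d(x,y)<r$, then $x$ and $y$ both lie in one of the balls $D_z\coloneqq B(z,2r)$ with $z\in N\cap\Omega(r)$, and $m(D_z)\lesssim m(B(y,r))$. Summing over these $z$ and using \eqref{PI}, we get
\begin{align*}
\Psi(r)K_r(u,\Omega)&\lesssim\sum_z\int_{D_z}\fint_{D_z}|u(x)-u(y)|^p\,m(dx)\,m(dy)\\
&\le2^p\sum_z\int_{D_z}|u-u_{D_z}|^p\,dm\lesssim\Psi(r)\sum_z\G{u}(B(z,2Ar)).
\end{align*}
The last balls lie in $\Omega(3Ar)$ and have bounded overlap by \eqref{e:overlap}.
\end{proof}

\begin{thm}\label{t:up}
For $u\in\F$, we have $\limsup_{\eps\downarrow0}I_\eps(u,\Omega)\lesssim\G{u}(\overline\Omega)$. In the short-range case, also $\sup_{\eps>0}I_\eps(u,X)\lesssim\E(u)$.
\end{thm}

\begin{proof}
Write $I_\eps^{a,b}$ for the part of $I_\eps$ where $a\le d(x,y)<b$. Let $\delta=\eps$ in the short-range case, and let $\delta\in(0,1]$ in the long-range case. If $d(x,y)<\delta$ and $x$ lies in the $j$th annulus of \eqref{e:U}, then $r_j<2\delta$ and $\Psi(r_j)\lesssim\Psi(d(x,y))$. Hence Proposition \ref{p:up} gives
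\begin{equation}\label{e:near}
I_\eps^{0,\delta}(u,\Omega)\lesssim\sum_{j:\ r_j<2\delta}d_j(\eps)K_{r_j}(u,\Omega)\lesssim\G{u}(\Omega(6A\delta)).
\end{equation}
The last measure decreases to $\G{u}(\overline\Omega)$ as $\delta\downarrow0$. In the short-range case the left side is all of $I_\eps(u,\Omega)$, and both assertions follow.

In the long-range case, it remains to show that $I_\eps^{\delta,\infty}(u,X)\to0$ for fixed $\delta$. From $|u(x)-u(y)|^p\le2^p(|u(x)|^p+|u(y)|^p)$ we obtain
\[
I_\eps^{1,\infty}(u,X)\le2^p\|u\|_{L^p}^p\bigl(\tau_\eps^*+\tau_\eps(1)\bigr)\to0 .
\]
If $u\in\core$ and $S=\supp u$, then also
\[
I_\eps^{\delta,1}(u,X)\le(2\|u\|_\infty)^p\,m(S(1))\,\tau_\eps(\delta)\to0 .
\]
This last convergence extends to all $u\in\F$ by density, because \eqref{e:near} with $\delta=1$ bounds the seminorms $I_\eps^{\delta,1}(\,\cdot\,,X)^{1/p}$ by a multiple of $[\,\cdot\,]_X$, uniformly in $\eps$.
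\end{proof}

\subsection{Lower bound of Theorem \ref{t:main}}

\begin{prop}\label{p:low}
For $u\in\F$, we have $\G{u}(\Omega)\lesssim\liminf_{r\downarrow0}K_r(u,\Omega)$.
\end{prop}

\begin{proof}
By Proposition \ref{p:up}, the seminorms $K_r(\,\cdot\,,\Omega)^{1/p}$ are bounded by a multiple of $[\,\cdot\,]_X$, uniformly in $r$. Thus both sides are continuous on $\F$, and we may assume that $u\in\core$. Since $[u]_\Omega\le[u^+]_\Omega+[u^-]_\Omega$ and $K_r(u^\pm,\Omega)\le K_r(u,\Omega)$, we may also assume that $u\ge0$.

For small $r$, let $N$ be an $r$-net. For $z\in N$, put $B_z\coloneqq B(z,r)$ and $a_z\coloneqq u_{B_z}$, and take $\varphi_z$ from Lemma \ref{l:cut}. Define
\[
f_t\coloneqq1\wedge\sum_{z\in N:\ a_z>t}\varphi_z\quad(t>0),\qquad\qquad v_r\coloneqq\int_0^\infty f_t\,dt .
\]
Only finitely many $a_z$ are nonzero. So $t\mapsto f_t$ is a $\core$-valued step function vanishing for large $t$, the integral is a finite linear combination, and $v_r\in\core$.

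Fix $z\in N$. Let $N_z\coloneqq N\cap B(z,(\kappa+1)r)$, and choose $z'\in N_z$ with $a_{z'}$ largest. The cutoffs $\varphi_w$ with $w\notin N_z$ vanish on $B_z$, while $\varphi_z=1$ there. Hence, on $B_z$,
\begin{equation}\label{e:levels}
f_t=1\wedge\sum_{w\in N_z:\ a_w>t}\varphi_w,\qquad f_t=1\ \text{ if }t<a_z,\qquad f_t=0\ \text{ if }t\ge a_{z'} .
\end{equation}
By \ref{F5}, the last two identities give $[f_t]_{B_z}=0$ for $t\notin[a_z,a_{z'})$. The first identity, with \ref{F5}, \ref{F4} and \eqref{e:overlap}, gives for every $t$
\[
[f_t]_{B_z}\le\sum_{w\in N_z}[\varphi_w]_X\lesssim\bigl(m(B_z)/\Psi(r)\bigr)^{1/p}.
\]
Put $s\coloneqq(\kappa+3)r$. For $y\in B_z$, we have $B_z\cup B_{z'}\subset B(y,s)$ and $m(B(y,s))\lesssim m(B_{z'})$. The triangle inequality \ref{F1} and Jensen's inequality now yield
\begin{align*}
\G{v_r}(B_z)\le\Bigl(\int_{a_z}^{a_{z'}}[f_t]_{B_z}\,dt\Bigr)^p
&\lesssim\frac{m(B_z)}{\Psi(r)}\,(a_{z'}-a_z)^p\\
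&\lesssim\frac1{\Psi(s)}\int_{B_z}\fint_{B(y,s)}|u(x)-u(y)|^p\,m(dx)\,m(dy).
\end{align*}
Summing over the balls $B_z$ that meet a Borel set $E$, and using \eqref{e:overlap}, we obtain
\begin{equation}\label{e:key}
\G{v_r}(E)\lesssim K_s(u,\Omega)\qquad\text{whenever }E(2s)\subset\Omega .
\end{equation}

By \eqref{e:levels}, $a_z\le v_r\le a_{z'}$ on $B_z$. Therefore $|v_r(y)-u(y)|\le\sup_{x\in B(y,s)}|u(x)-u(y)|$ for every $y\in X$. As $u\in C_c(X)$, it follows that $v_r\to u$ uniformly, with supports in a fixed bounded set, and hence in $L^p$. Moreover, \eqref{e:key} with $E=\Omega=X$ and Proposition \ref{p:up} give $\E(v_r)\lesssim\E(u)$. For compact $E\subset\Omega$, Lemma \ref{l:weak} and \eqref{e:key} then show that
\[
\G{u}(E)\le\liminf_{r\downarrow0}\G{v_r}(E)\lesssim\liminf_{s\downarrow0}K_s(u,\Omega).
\]
Since $\Omega$ is an increasing union of compact sets, the proposition follows.
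\end{proof}

\begin{rmk}\label{r:local}
If $u,v\in\F$ agree a.e.\ on an open set $U$, then Proposition \ref{p:low} gives $[u-v]_U=0$, and so $\G{u}|_U=\G{v}|_U$ by \ref{F1}. Thus the measure in Definition \ref{d:ext} is well defined. Nothing above has used that definition.
\end{rmk}

\begin{thm}\label{t:low}
For $u\in\F$, we have $\G{u}(\Omega)\lesssim\liminf_{\eps\downarrow0}I_\eps(u,\Omega)$.
\end{thm}

\begin{proof}
Let $0<\eps<\delta<1$. The first inequality in \eqref{e:L} gives $I_\eps(u,\Omega)\ge C_\rho^{-1}K_\eps(u,\Omega)$. The second implies $q_\eps(x,y)\ge\int_{(0,\delta]}k_t(x,y)\,\nu_\eps(dt)$ for all $x\ne y$, so that by Fubini's theorem
\[
I_\eps(u,\Omega)\ge\int_{(0,\delta]}K_t(u,\Omega)\,\Psi(t)\,\nu_\eps(dt).
\]
Whichever of the two holds for each $\eps$, we get $\liminf_{\eps\downarrow0}I_\eps(u,\Omega)\ge C_\rho^{-1}\inf_{0<t\le\delta}K_t(u,\Omega)$. Let $\delta\downarrow0$ and apply Proposition \ref{p:low}.
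\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
Let $F$ be an extension of $u$ given by (E). Then $I_\eps(u,\Omega)=I_\eps(F,\Omega)$. We can take $u^\#=F$ in Definition \ref{d:ext}, so $\G{u}(\Omega)=\G{F}(\Omega)=\G{F}(\overline\Omega)$. Theorems \ref{t:up} and \ref{t:low}, applied to $F$, give \eqref{e:main}. The same two theorems with $\Omega=X$ give \eqref{e:WM}. For the last assertion, apply \eqref{e:main} to the kernels $\rho_\eps\one_{\{d<1\}}\le\rho_\eps$, which satisfy \eqref{e:tail*} trivially and inherit the other conditions.
\end{proof}

\appendix
\section{Two examples concerning the mollifiers}\label{s:ex}

Let $X=\mathbb{R}$ with Lebesgue measure, $\F=W^{1,p}(\mathbb{R})$, $\G{u}=|u'|^p\,dx$ and $\Psi(r)=r^p$. The set $\Omega=(0,\infty)$ has property (E), by reflection. Let $u(x)=(1-x)^+$ on $\Omega$, so that $\G{u}(\Omega)=1$. It suffices to consider $0<\eps<1$.

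\emph{Condition \eqref{e:tail*} cannot be omitted.} Take
\[
\rho_\eps(x,y)=|x-y|^p\Bigl(\frac{\one_{\{|x-y|<\eps\}}}{2\eps^{p+1}}+\eps\,\one_{(0,1)}(x)\one_{(3,\infty)}(y)\Bigr).
\]
The first inequality in \eqref{e:L} holds with $C_\rho=4$. So does the long-range form of \eqref{e:U}, with $d_j(\eps)=r_j/\eps$ for $r_j<2\eps$ and $d_j(\eps)=0$ otherwise. Also $\tau_\eps(\delta)\le\eps$ for $\eps<\delta$, which gives \eqref{e:tail}. Nevertheless, for every $\eps$,
\[
I_\eps(u,\Omega)\ge\eps\int_3^\infty\int_0^1(1-x)^p\,dx\,dy=\infty .
\]

\emph{The choice in \eqref{e:L} cannot depend on $(x,y)$.} Take
\[
\rho_\eps(x,y)=|x-y|^p\,\frac{\one_{\{|x-y|<\eps^2\}}}{2\eps^{p+1}},
\]
which satisfies (U), and let $\nu_\eps$ be the point mass of size $\eps^{-2p}$ at $\eps^2$. The first inequality in \eqref{e:L} holds when $|x-y|<\eps^2$, and the second holds for all other pairs. However, $I_\eps(u,\Omega)\le\eps^{p+1}\to0$.

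\end{document}
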